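\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\title[The Security of Luby--Rackoff Ciphers]{Determining the Security of Luby--Rackoff Ciphers with Collision Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SY}{\mathcal{Y}}
\newcommand{\SZ}{\mathcal{Z}}
\DeclareMathOperator{\Adv}{Adv}

\begin{document}

\begin{abstract}
We show that the best advantage with which $q$ adaptively chosen plaintexts distinguish the five-round Luby--Rackoff cipher on $2n$ bits from a random permutation is, up to absolute constants, $\min(1,q^2/2^{2n})$. The same holds for four rounds and known plaintexts, and the upper bound holds for six rounds and chosen ciphertexts. The results are valid for every $q\ge2$ and improve on Patarin's bounds of order $q/2^n$. They follow from a single estimate for four rounds, in which tree-like patterns of internal collisions cost nothing to leading order.
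\end{abstract}

\maketitle

\section{Introduction} \label{intro}

One of the oldest problems in the theory of block ciphers is to decide how closely a Feistel network with random round functions imitates a random permutation. Let $\Gamma=\mathbb{F}_2^n$ and $N=2^n$, where $n\ge2$, and let $f_1,\dots,f_r\colon\Gamma\to\Gamma$ be independent uniformly random functions. The \emph{Luby--Rackoff cipher} $\Psi_r$ is the permutation of $\Gamma^2$ given by
\[
\Psi_r(x_0,x_1)=(x_r,x_{r+1}),\qquad x_{j+1}=x_{j-1}+f_j(x_j).
\]
An adversary of unlimited computing power obtains $q$ values of a permutation and then accepts or rejects. Its \emph{advantage} is the difference between its probabilities of accepting $\Psi_r$ and of accepting a uniformly random permutation. We write $\Adv_r^{\rm kpa}(q)$ for the largest advantage when the plaintexts are distinct and uniformly random, $\Adv_r^{\rm cpa}(q)$ when they are chosen adaptively, and $\Adv_r^{\rm cca}(q)$ when the inverse permutation may be queried as well.

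For small $r$, the upper bounds have developed as follows:
\begin{align*}
&O(q^2/N) && r=3\text{ (cpa)},\ 4\text{ (cca)} && \text{Luby--Rackoff \cite{LR}}\\
&O(q^4/N^3+q^2/N^2) && r=6\text{ (cca)} && \text{Patarin \cite{P98}}\\
&O(q/N) && r=4\text{ (kpa)},\ 5\text{ (cpa)},\ 6\text{ (cca)} && \text{Patarin \cite{P04,P10}}
\end{align*}
Larger numbers of rounds were treated by Maurer and Pietrzak in \cite{MP}, by Patarin in \cite{P03}, and by Hoang and Rogaway in \cite{HR}. The last line rests on Patarin's \emph{mirror theory}, a lower bound for the number of solutions of certain linear systems in pairwise distinct unknowns. Its original proof had gaps. A complete proof was given by Cogliati, Dutta, Nandi, Patarin, and Saha in \cite{CDNPS}, where the six-round bound is recovered for $q$ up to a constant multiple of $N/n^2$.

The first line is sharp, by attacks of Patarin and of Aiello and Venkatesan (see \cite{AV,P04}), and four rounds can be broken with $O(\sqrt N)$ chosen plaintexts. Five is therefore the least number of rounds that withstands chosen plaintexts beyond the birthday bound. Here the known attack has advantage of order $q^2/N^2$, which meets the upper bound only when $q$ is comparable to $N$. At $q=\sqrt N$, for instance, the two estimates are $2^{-n}$ and $2^{-n/2}$. To our knowledge the true order of the advantage has remained undetermined, both in this case and for four rounds with known plaintexts.

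\medskip
Our purpose is to determine it. We prove that, for all $n\ge 2$ and $2\le q\le N^2$,
\begin{equation} \label{summary}
\Adv_4^{\rm kpa}(q)\asymp\Adv_5^{\rm cpa}(q)\asymp\min\Bigl(1,\frac{q^2}{N^2}\Bigr)
\quad\text{and}\quad
\Adv_6^{\rm cca}(q)=O\Bigl(\frac{q^2}{N^2}\Bigr),
\end{equation}
with absolute implied constants. Thus all three bounds in the last line above can be squared, and the first term in the second line can be deleted. The proof does not use mirror theory.

In Section \ref{tables} we introduce \emph{tables} of inputs and outputs for four rounds and state Theorem \ref{density}, a lower bound for the probability of a table. In Section \ref{gluing} we prove Theorem \ref{glue}, which controls a random packing of subsets of $\Gamma$ when two of the subsets are glued together. Section \ref{trees} applies it to the collisions inside the cipher and proves Theorem \ref{density}. Although there are about $q^2/N$ such collisions, only closed chains of them produce a loss. In Section \ref{adversaries} we deduce (\ref{summary}), as Theorems \ref{upper} and \ref{lower}.

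Two questions are left open. We do not claim that the six-round bound is sharp, and we do not treat chosen ciphertexts for five rounds. We have also made no attempt to obtain constants of practical size. Throughout, $C$ and $c$ denote positive absolute constants whose values may change from one occurrence to the next.

\section{Tables} \label{tables}

We denote the six successive values $x_0,\dots,x_5$ in $\Psi_4$ by $R,X,Y,Z,S,T$. The input is $(R,X)$, the output is $(S,T)$, and the values $Y,Z$ are hidden.

\begin{defn}
A \emph{table} is a list of $q$ rows $(R_v,X_v,S_v,T_v)\in\Gamma^4$. It is \emph{proper} if the pairs $(R_v,X_v)$ are distinct, the pairs $(X_v,S_v)$ are distinct, and the pairs $(S_v,T_v)$ are distinct. Its \emph{reverse} has the rows $(T_v,S_v,X_v,R_v)$. Its \emph{density} is
\[
\rho=N^{2q}\,\PP\bigl(\Psi_4(R_v,X_v)=(S_v,T_v)\text{ for all }v\bigr).
\]
\end{defn}

The set of all rows with a given value of $X$, when nonempty, is called a \emph{stack}. Let $\xi_v$ be the size of the stack containing $v$, let $\sigma_v$ be the number of rows $u$ with $S_u=S_v$, and put $\mu_v=\max(\xi_v,\sigma_v)$. The row $v$ is \emph{plain} if $\mu_v=1$.

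\begin{defn}
A \emph{quartet} is a sequence $(u,v,u',v')$ of distinct rows such that
\begin{equation} \label{quartet}
X_u=X_v\ne X_{u'}=X_{v'}\quad\text{and}\quad R_u+R_v+S_v=R_{u'}+R_{v'}+S_{v'}.
\end{equation}
Put $\Lambda=2^{20}$. Let $Q$ be the sum of $\Lambda^{\xi_v}$ over all quartets, and let $Q'$ be the same sum for the reverse table. The \emph{excess} of the table is
\[
H=\sum_{v:\,\mu_v\ge2}\Lambda^{\mu_v}+Q+Q'.
\]
\end{defn}

A table and its reverse have the same excess, and the excess is zero when every row is plain.

\begin{thm} \label{density}
Every proper table satisfies
\[
\rho\ \ge\ 1-C\Bigl(\frac{q^2}{N^2}+\frac HN\Bigr).
\]
\end{thm}

The proof is completed in Section \ref{trees}. It begins with an exact formula for $\rho$. Put
\[
Y_v=R_v+f_1(X_v),\qquad Z_v=T_v+f_4(S_v).
\]
The random vectors $Y$ and $Z$ are independent. Let $\SY$ and $\SZ$ be the partitions of the rows into the level sets of $Y$ and of $Z$, with $|\SY|$ and $|\SZ|$ blocks. Define
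\begin{align*}
\omega&=N^{q-|\SZ|}\,\PP\bigl(Y+S\text{ is constant on each block of }\SZ\bigm|\SY,\SZ\bigr),\\
\omega'&=N^{q-|\SY|}\,\PP\bigl(Z+X\text{ is constant on each block of }\SY\bigm|\SY,\SZ\bigr).
\end{align*}
Reversing the table interchanges these two quantities.

\begin{prop} \label{exact}
We have $\rho=\E[\omega\omega']$. Consequently
\[
1-\rho\le\E(1-\omega)_++\E(1-\omega')_+.
\]
\end{prop}

\begin{proof}
The cipher agrees with the table exactly when $f_2(Y_v)=Z_v+X_v$ and $f_3(Z_v)=Y_v+S_v$ for all $v$. Given $f_1$ and $f_4$, this has probability $N^{-|\SY|-|\SZ|}$ if both constancy conditions hold, and zero otherwise. Given $\SY$ and $\SZ$, one condition concerns only $Y$, the other concerns only $Z$, and these vectors are still independent. This proves the formula. The inequality follows from $\omega\omega'\ge\min(1,\omega)\min(1,\omega')$.
\end{proof}

\begin{example}
Consider a proper table with two rows. If both are plain, then $Y_1+Y_2$ and $Z_1+Z_2$ are uniform. The case in which both are nonzero contributes $(1-1/N)^2$ to $\rho$. Each case in which exactly one vanishes contributes $1/N$, and the last case contributes nothing. The terms of order $1/N$ cancel, leaving $\rho=1+1/N^2$.

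If instead $X_1=X_2$, then $\rho=2-1/N$ when $R_1+R_2=S_1+S_2$, and $\rho=1-1/N$ otherwise. Thus the term $H/N$ in Theorem \ref{density} cannot be omitted.
\end{example}

\section{Gluing} \label{gluing}

A \emph{shape} is a nonempty subset of $\Gamma$. Given a list $\SB=(B_1,\dots,B_k)$ of shapes, a \emph{packing} is a vector $t\in\Gamma^k$ for which the sets $B_j+t_j$ are pairwise disjoint. Let $h(\SB)$ be the number of packings divided by $N^k$. We call the list \emph{light} if $\sum_j4^{|B_j|}\le N/2$. We record its internal differences in the function
\[
\psi_\SB(d)=\sum_j4^{|B_j|}\,\#\{(b,b')\in B_j^2: b\ne b',\ b+b'=d\}.
\]
Norms and convolutions of functions on $\Gamma$ are taken with respect to counting measure.

\begin{example}
Let $A$ and $A'$ be two different one-point shapes, and let $\SB$ consist of at most $N-2$ one-point shapes. Then $h(A\cup A',\SB)/h(A,A',\SB)=N/(N-1)$. In particular, gluing $A$ to $A'$ does not lower the probability of a packing, even when that probability is very small.
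\end{example}

In general there may be a loss, which is bounded by a sum over chains of shapes leading from $A$ to $A'$.

\begin{thm} \label{glue}
Suppose that $A$ and $A'$ are disjoint shapes and that the list $(A,A',\SB)$ is light. Then $h(A,A',\SB)>0$, and
\[
1-\frac{h(A\cup A',\SB)}{h(A,A',\SB)}\le
4^{|A|+|A'|}\sum_{\substack{a\in A\\ a'\in A'}}
\Biggl(\sum_{\substack{m\ge2\\ m\text{ even}}}\frac{\psi_\SB^{*m}(a+a')}{N^m}
+\sum_{m\text{ odd}}\frac{\|\psi_\SB\|_1^m}{N^{m+1}}\Biggr).
\]
\end{thm}

\begin{proof}
Consider a packing $t$ of $(A,A',\SB)$ and put $\delta=t_A+t_{A'}$. Form a graph on the placed shapes by joining two of them when one meets the translate of the other by $\delta$. This relation is symmetric, since $\delta+\delta=0$. Call $t$ \emph{blocked} if $A$ and $A'$ lie in the same component.

If $t$ is not blocked, translate every shape in the component of $A$ by $\delta$. The result is a packing with $t_A=t_{A'}$, that is, a packing of $(A\cup A',\SB)$. The graph defined by the same $\delta$ is unchanged by this move, so $t$ can be recovered from the new packing and $\delta$. There are $N$ values of $\delta$, and the glued list is shorter by one. Hence the left side of the asserted inequality is at most the proportion of packings that are blocked. To estimate that proportion we use the following fact.

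\begin{lem} \label{spread}
A light list $(B_1,\dots,B_k)$ has a packing. In a uniformly random packing, the probability that the coordinates $t_j$, $j\in J$, take prescribed values is at most $\prod_{j\in J}(4^{|B_j|}/N)$.
\end{lem}

\begin{proof}
Order the list so that $|B_1|\ge\dots\ge|B_k|$, and put $s_j=\sum_{l<j}|B_l|$. For $F\subset\Gamma$, let $h_j(F)$ be the probability that independent uniform translates of $B_j,\dots,B_k$ avoid $F$ and one another. Put $h_{k+1}=1$. We show by downward induction on $j$ that, whenever $|F|\le s_j$ and $p\in\Gamma$,
\[
\text{(a)}\quad h_j(F)\ge2^{-|B_j|-1}h_{j+1}(F)>0,
\qquad
\text{(b)}\quad h_j(F\cup\{p\})\ge\tfrac12h_j(F).
\]
Statement (b) is trivial for $j=k+1$.

At most $|F||B_j|\le\sum_{l<j}|B_l|^2\le N/2$ positions of $B_j$ meet $F$. For each of the other positions, add the points of the translate to $F$ one at a time, using (b) for $j+1$. This gives (a).

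Now choose a uniformly random packing of $B_j,\dots,B_k$ that avoids $F$. Let $l\ge j$, and condition on the positions of $B_j,\dots,B_{l-1}$. Together with $F$ they cover a set $F'$ of size at most $s_l$. By (a), any position of $B_l$ has conditional probability at most
\begin{equation} \label{onestep}
\frac{h_{l+1}(F')}{N\,h_l(F')}\le\frac{2^{|B_l|+1}}N.
\end{equation}
The point $p$ is therefore covered with probability at most
\[
\sum_l\frac{|B_l|\,2^{|B_l|+1}}N\le\sum_l\frac{4^{|B_l|}}N\le\frac12,
\]
which is (b). The lemma follows from (a) and (\ref{onestep}) with $j=1$ and $F=\emptyset$.
\end{proof}

We resume the proof of Theorem \ref{glue}. In a blocked packing there is a path of distinct members of the list, which we relabel $A,B_1,\dots,B_m,A'$. We have $m\ge1$, because $(A+t_A)+\delta=A+t_{A'}$ is disjoint from $A'+t_{A'}$. Thus there are points $a\in A$, $a'\in A'$, and $b_j,b_j'\in B_j$ with
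\begin{gather*}
a+t_A+\delta=b_1+t_1,\qquad b_m'+t_m+\delta=a'+t_{A'},\\
b_j'+t_j+\delta=b_{j+1}+t_{j+1}\quad(1\le j<m).
\end{gather*}
Here $b_j\ne b_j'$, since otherwise the two neighbors of $B_j$ on the path would share a point. Adding the equations gives
\[
a+a'+m\delta=\sum_{j=1}^m(b_j+b_j').
\]

Fix the shapes and the points. The pair $(t_A,t_{A'})$ determines $t_1,\dots,t_m$. If $m$ is odd, the last equation leaves $N$ choices for this pair. If $m$ is even, it leaves $N^2$ choices when $\sum(b_j+b_j')=a+a'$, and none otherwise. By Lemma \ref{spread}, each choice has probability at most
\[
N^{-m-2}\,4^{|A|+|A'|}\prod_{j=1}^m4^{|B_j|}.
\]
Summing over $m$, the shapes, and the points gives the theorem.
\end{proof}

\begin{rem}
Moving an entire component by an involution is the idea of a Kempe chain, and also of the cluster algorithm of Dress and Krauth \cite{DK} for hard spheres. The induction in Lemma \ref{spread} is modeled on the proof of the local lemma \cite{EL}. Placing the largest shapes first allows shapes so large that a random translate almost always meets the others.
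\end{rem}

\section{Collision Trees and the Density of a Table} \label{trees}

Fix a proper table, and put
\[
\Delta=\frac{q^2}{N^2}+\frac HN,\qquad \kappa=512,\qquad
M=\sum_v\xi_v\kappa^{\xi_v},\qquad\theta=\frac{2M}N.
\]
Since $\rho\ge0$, it suffices to prove Theorem \ref{density} when $(q+H)/N$ is less than a small absolute constant. We assume this throughout the section. As $M\le\kappa q+H$, we then have $\theta\le1/2$ and $q\le N/16$.

\begin{defn}
An \emph{edge} is an unordered pair $\{v,v'\}$ of distinct rows together with a type, $Y$ or $Z$. It is \emph{present} if $Y_v=Y_{v'}$ or $Z_v=Z_{v'}$, according to its type. A \emph{collision tree} $\tau$ is a nonempty set of stacks together with edges between their rows that make these stacks the vertices of a tree. We write $|\tau|$ for its number of rows and $e(\tau)$ for its number of edges. The tree is \emph{present} if all its edges are. A set of edges, or a tree, is \emph{free} if its $Z$-edges $\{v,v'\}$, regarded as edges from $S_v$ to $S_{v'}$, form a forest on $\Gamma$.
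\end{defn}

Loops and parallel edges count as cycles here. The presence of an edge is a linear equation in two values of $f_1$ or of $f_4$. Hence a free tree is present with probability $N^{-e(\tau)}$. Trees having no value of $X$ and no value of $S$ in common are present independently.

On the rows of a collision tree $\tau$ there is a $\Gamma$-valued function $y$, unique up to an additive constant, such that
\begin{enumerate}
\item $y+R$ is constant on each stack;
\item $y_v=y_{v'}$ on each $Y$-edge;
\item $y_v+S_v=y_{v'}+S_{v'}$ on each $Z$-edge.
\end{enumerate}
Let $\varphi_\tau(d)$ be $8^{|\tau|}$ times the number of ordered pairs $(u,u')$ of distinct rows of $\tau$ with $y_u+y_{u'}=d$. Define $\varphi^\circ_\tau$ in the same way, counting only the pairs for which the path between the two stacks contains a $Z$-edge. Then $\|\varphi_\tau\|_1\le16^{|\tau|}$, and $\varphi_\tau=0$ if $|\tau|=1$. Summing over all collision trees, put
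\[
\Phi=\sum_\tau N^{-e(\tau)}\varphi_\tau,\qquad
\Phi^\circ=\sum_\tau N^{-e(\tau)}\varphi^\circ_\tau.
\]
Our first estimate is a tree summation of the kind used in cluster expansions (compare \cite{KP}).

\begin{lem} \label{rooted}
For every row $v$ we have $\sum_{\tau\ni v}256^{|\tau|}N^{-e(\tau)}\le\kappa^{\xi_v}$. Moreover,
\[
\sum_v\sigma_v\sum_{\tau\ni v,\ |\tau|\ge2}256^{|\tau|}N^{-e(\tau)}\le CN\Delta.
\]
In particular, $\|\Phi\|_1\le CN\Delta$.
\end{lem}

\begin{proof}
Root the trees at the stack of $v$, and use induction on a bound for their depth. For each row of the root, each other row $v'$, and each type, there is either no edge or an edge leading to a tree of smaller depth rooted at the stack of $v'$. The sum is therefore at most
\[
256^{\xi_v}\prod_{v'}\bigl(1+\kappa^{\xi_{v'}}/N\bigr)^{2\xi_v}\le(256e^\theta)^{\xi_v}\le\kappa^{\xi_v}.
\]
In the second assertion, the rows that are not plain thus contribute at most $H$. Each plain row contributes at most $256(e^\theta-1)\le\kappa\theta$, and $q\theta\le CN\Delta$.
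\end{proof}

\begin{lem} \label{paths}
We have $\|\Phi^\circ\|_\infty\le C$ and $\Phi^\circ(0)\le C\Delta$.
\end{lem}

\begin{proof}
Define
\[
g(d)=\sum_{(u,v):\,X_u=X_v}\kappa^{\xi_v}\,\one\{R_u+R_v+S_v=d\}.
\]
Write $g=g_0+g_1+g_2$, where $g_0$ collects the terms with $u=v$ plain, $g_1$ the other terms with $u=v$, and $g_2$ the terms with $u\ne v$. Plain rows have distinct values of $S$, so $g_0\le\kappa$ and $\|g_0\|_2^2\le\kappa^2q$. Also $\|g_1+g_2\|_1\le H$. By the Cauchy--Schwarz inequality,
\[
\|g_1\|_2^2\le\sum_{v:\,\mu_v\ge2}\sigma_v\kappa^{2\xi_v}\le H.
\]
Separating pairs of terms according to whether they belong to the same stack, we find
\[
\|g_2\|_2^2\le\sum_{v:\,\xi_v\ge2}\xi_v^3\kappa^{2\xi_v}+\sum_{\text{quartets}}\kappa^{\xi_v+\xi_{v'}}\le H,
\]
where we used $2\kappa^{\xi_v+\xi_{v'}}\le\Lambda^{\xi_v}+\Lambda^{\xi_{v'}}$ and the symmetry of (\ref{quartet}). Hence
\begin{equation} \label{energy}
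\|g\|_2^2-\|g_0\|_2^2\le CH\qquad\text{and}\qquad\|g\|_2^2\le C(q+H).
\end{equation}

A tree with a marked pair $(u,u')$ counted by $\Phi^\circ$ consists of a path of $m+1$ stacks, $m\ge1$, with a tree rooted at each of them. Let the path enter its $j$th stack at the row $u_j$ and leave it at the row $v_j$, where $u_0=u$ and $v_m=u'$. Then
\[
y_u+y_{u'}=\sum_{j=0}^m(R_{u_j}+R_{v_j})+\sum_{Z\text{-edges }\{v_{j-1},u_j\}}(S_{v_{j-1}}+S_{u_j}).
\]
By Lemma \ref{rooted}, summing over the tree rooted at the $j$th stack gives a factor of at most $\kappa^{\xi_{v_j}}$.

Fix $m$ and the types of the edges on the path, and assign each term in the displayed sum to the stack of its row. The contribution to $\Phi^\circ$ is then at most $N^{-m}$ times a convolution of $m+1$ nonnegative functions, each of total mass $M$. Two of them equal $g$, namely those for the stack just before the first $Z$-edge and the stack just after the last. So the convolution is at most $\|g\|_2^2M^{m-1}$ everywhere. Summing over the types, the paths of length $m$ contribute at most
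\[
2\theta^{m-1}\|g\|_2^2/N
\]
to any value of $\Phi^\circ$. With (\ref{energy}), this proves the first assertion. It also shows that the paths with $m\ge2$ contribute at most $C(q+H)^2/N^2\le C\Delta$.

For $m=1$, the contribution to $\Phi^\circ(0)$ is at most $1/N$ times the part of $(g*g)(0)=\|g\|_2^2$ that comes from two different stacks. This part contains none of the terms of $\|g_0\|_2^2$, so it is at most $CH$ by (\ref{energy}).
\end{proof}

We now organize the collisions that actually occur. Starting from the stacks, join them along all present $Y$-edges, and call the resulting sets of rows \emph{pieces}. Joining also along all present $Z$-edges gives the \emph{clusters}. By a fixed rule depending only on $(\SY,\SZ)$, choose present $Y$-edges that form a spanning tree on the stacks of each piece. Choose also a spanning tree on the rows of each block of $\SZ$. The $q-|\SZ|$ edges of the latter trees are present $Z$-edges, which we call \emph{links}.

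\begin{prop} \label{good}
Outside an event of probability at most $C\Delta$, the following hold.
\begin{enumerate}
\item The rows of each cluster have distinct values of $S$.
\item The chosen $Y$-edges and the links make each cluster $K$ a collision tree, which we also denote by $K$.
\item For each cluster, $\varphi^\circ_K(0)=0$.
\item The sum $D=\sum_K\|\varphi_K\|_1$ is at most $N/4$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (1) fails. Among present trees containing distinct rows $u,u'$ with $S_u=S_{u'}$, take one with the fewest stacks. It is a path with $u$ and $u'$ in its end stacks, and it has $m\ge1$ edges because the table is proper.

We claim that this path is free. Delete its last stack, together with the edge $\{v,v'\}$ that leads to the row $v'$ of that stack. The remaining rows have distinct values of $S$, so the remaining edges are free. If $\{v,v'\}$ were a $Z$-edge closing a cycle on $\Gamma$, there would be a remaining row $w$ with $S_w=S_{v'}$ that is equal to $v$ or joined to $v$ by a path of $Z$-edges on the rows. Then $Z_w=Z_{v'}$ and hence $T_w=T_{v'}$, contrary to properness. This proves the claim.

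For given $u,u'$ there are at most $2^m\xi_u\xi_{u'}M^{m-1}$ paths with $m$ edges. Thus (1) fails with probability at most
\[
\frac4N\sum_{u\ne u',\ S_u=S_{u'}}\xi_u\xi_{u'}\le\frac4N\sum_u(\sigma_u-1)\xi_u^2\le\frac{4H}N.
\]

Suppose that (1) holds and (2) fails. Then the chosen edges contain a cycle on the stacks, and this cycle contains a link $\{u,u'\}$. Removing that link leaves a tree $\tau$ containing $u$ and $u'$. The links form a forest on the rows, so by (1) the edges of the whole cycle are free. The probability of this case is therefore at most
\[
\sum_\tau|\tau|(|\tau|-1)N^{-e(\tau)-1}\le\|\Phi\|_1/N.
\]

When (1) and (2) hold, every cluster is a present free tree. The probability that they hold and (3) fails is thus at most $\Phi^\circ(0)$. By Markov's inequality, the probability that they hold and (4) fails is at most $4\|\Phi\|_1/N$. Now apply Lemmas \ref{rooted} and \ref{paths}.
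\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
By Proposition \ref{exact} and reversal, it suffices to show that $\E(1-\omega)_+\le C\Delta$. Let $\SE$ be the event that the four statements of Proposition \ref{good} hold. It is determined by $(\SY,\SZ)$, and its complement contributes at most $C\Delta$.

Fix a value of $(\SY,\SZ)$ in $\SE$, and fix the function $y$ on each cluster. To a set $P$ of rows in one cluster we attach the shape $y(P)$. Given only that the chosen $Y$-edges are present, we have $Y=y+t_P$ on each piece $P$, with independent uniform $t_P$. The partition defined by $Y$ is $\SY$ exactly when $t$ is a packing of the shapes of the pieces. Moreover, $Y+S$ is constant on the blocks of $\SZ$ exactly when $t$ is constant on each cluster. By (2), the number of pieces exceeds the number of clusters by $q-|\SZ|$. Therefore
\[
\omega=\frac{h(\text{shapes of the clusters})}{h(\text{shapes of the pieces})}.
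\]

Pass from the pieces to the clusters by gluing along one link at a time. By (3), the two shapes glued at each step are disjoint. Every list that occurs is light, because $\sum_K4^{|K|}\le4q+D\le N/2$. So Theorem \ref{glue} applies at each step. Put $\varphi=\sum_K\varphi_K$ and $\varphi^\circ=\sum_K\varphi_K^\circ$. At every step $\psi_\SB\le\varphi$. Since a cluster $K$ has fewer than $2^{|K|}$ links, we also have
\[
\sum_{\text{steps}}4^{|A|+|A'|}\,\#\{(a,a')\in A\times A':a+a'=d\}\le\varphi^\circ(d).
\]
The loss in a product of nonnegative ratios is at most the sum of the nonnegative bounds on their separate losses. Hence
\begin{equation} \label{loss}
(1-\omega)_+\le\sum_{\substack{m\ge2\\ m\text{ even}}}\frac{(\varphi^\circ*\varphi^{*m})(0)}{N^m}
+\sum_{m\text{ odd}}\Bigl(\frac DN\Bigr)^{m+1}.
\end{equation}
The second sum is at most $D/N$, and $\E[D\one_\SE]\le\|\Phi\|_1\le CN\Delta$.

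In the first sum, expand the convolution over sequences $(K_0,\dots,K_m)$ of clusters. Call two clusters \emph{related} if they have a value of $S$ in common, so that each cluster is related to itself. Put
\[
V=\sum_{K,K'\text{ related}}\|\varphi_K\|_1\|\varphi_{K'}\|_1
\le\sum_K\|\varphi_K\|_1^2\sum_{v\in K}\sigma_v.
\]
Lemma \ref{rooted} gives $\E[V\one_\SE]\le CN\Delta$. The sequences having related clusters in two positions contribute at most
\[
\sum_{m\ge2}\binom{m+1}2\frac{VD^{m-1}}{N^m}\le\frac{CV}N
\]
to (\ref{loss}).

Every other sequence consists of present free trees with no value of $X$ or of $S$ in common. Such trees are present independently. The expected contribution of these sequences on $\SE$ is therefore at most
\[
\sum_{m\ge2}\frac{(\Phi^\circ*\Phi^{*m})(0)}{N^m}
\le\|\Phi^\circ\|_\infty\sum_{m\ge2}\Bigl(\frac{\|\Phi\|_1}N\Bigr)^m\le C\Delta,
\]
by Lemmas \ref{rooted} and \ref{paths} and the smallness of $\Delta$.
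\end{proof}

\section{From Tables to Adversaries} \label{adversaries}

It remains to show that an adversary is unlikely to produce a table of large excess. As in the work of Naor and Reingold \cite{NR} and Patarin \cite{P04}, the outer rounds serve to scatter the adversary's choices. We compare probabilities of transcripts by Patarin's method of coefficients $H$ \cite{P08}, in the averaged form used by Hoang and Tessaro \cite{HT}.

\begin{lem} \label{mask}
Let $(L_v,R_v)$ be $q\le N$ distinct pairs, let $f$ be a uniformly random function, and put $X_v=L_v+f(R_v)$. Let $\beta\ge1$. If an event $\SE$ is determined by the values of $f$ at $R_v$ and at most three other points, then
\[
\E\bigl[\beta^{\xi_v}\one_\SE\bigr]\le\beta^4e^\beta\,\PP(\SE).
\]
In particular, $\E[\beta^{\xi_v}\one\{\xi_v\ge2\}]\le\beta^4e^\beta q/N$.
\end{lem}

\begin{proof}
Condition on these values of $f$. Each value of $R$ contributes at most one row to the stack of $v$. The values not conditioned on do so independently, with probabilities whose sum is at most $q/N\le1$. This gives the first bound. For the second, sum over the events $X_u=X_v$ with $u\ne v$, each of which has probability at most $1/N$.
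\end{proof}

Taking the $R_v$ distinct, we see that the same bounds hold for independent uniform values.

\begin{thm} \label{upper}
Each of $\Adv_4^{\rm kpa}(q)$, $\Adv_5^{\rm cpa}(q)$, and $\Adv_6^{\rm cca}(q)$ is at most $Cq^2/N^2$.
\end{thm}

\begin{proof}
We may assume that $q\le N$. Consider first $r=5$ and $r=6$. We may also assume that the adversary is deterministic and makes exactly $q$ queries, never submitting a plaintext or ciphertext that has already occurred in that role. Let the \emph{ideal oracle} answer every query by an independent uniform element of $\Gamma^2$, and extend the strategy to all such answers subject to the same rule. Call a transcript \emph{regular} if its plaintexts are distinct and its ciphertexts are distinct. An ideal transcript is regular except with probability $q^2/N^2$, and its law is within $q^2/N^2$ in total variation of that given by a random permutation.

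Write the plaintexts as $(L_v,R_v)$, and put $X_v=L_v+f_1(R_v)$. For $r=5$, write the ciphertexts as $(S_v,T_v)$. For $r=6$, write them as $(T_v,U_v)$ and put $S_v=U_v+f_6(T_v)$. In each case we obtain a table for the four rounds $f_2,\dots,f_5$. A transcript compatible with the strategy has probability $N^{-2q}$ under the ideal oracle. Under $\Psi_r$ it has probability $N^{-2q}$ times the average of $\rho$ over the outer functions.

From now on, let the transcript be ideal and the outer functions independent of it. By convexity and Theorem \ref{density}, the advantage is at most
\[
\frac{q^2}{N^2}+\E(1-\rho)_+\le\PP(\text{not proper})+C\Bigl(\frac{q^2}{N^2}+\frac{\E[H\one_{\rm regular}]}N\Bigr).
\]
For a regular transcript, properness can fail only through two rows with $X_u=X_v$ and $S_u=S_v$. The transcript is regular with $S_u=S_v$ with probability at most $1/N$, and the choice of $f_1$ then gives a further factor $1/N$. Hence $\PP(\text{not proper})\le2q^2/N^2$.

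We must show that $\E[H\one_{\rm regular}]\le Cq^2/N$, and we omit the indicator below. Lemma \ref{mask} applies to the numbers $\xi_v$. It applies to the numbers $\sigma_v$ as well, through $f_6$ when $r=6$ and through the independence of the $S_v$ when $r=5$. So the first sum in $H$ has expectation at most $Cq^2/N$.

To estimate $Q$, condition on everything except $f_1$. In a quartet with $S_v=S_{v'}$, the rows $u,v,v'$ determine $R_{u'}$ and $X_{u'}$, and therefore $u'$. These quartets contribute at most $\sum_v(\sigma_v-1)\xi_v\Lambda^{\xi_v}$. By Lemma \ref{mask}, this has conditional expectation at most $C\sum_v(\sigma_v-1)$, and so it has expectation at most $Cq^2/N$.

In a quartet with $S_v\ne S_{v'}$, the sums $R_u+R_v$ and $R_{u'}+R_{v'}$ are nonzero and different. The conditions $X_u=X_v$ and $X_{u'}=X_{v'}$ are then independent linear equations in $f_1$. By Lemma \ref{mask}, each such sequence satisfying the last equation of (\ref{quartet}) contributes at most $C/N^2$ in expectation. Let $\nu(d)$ be the number of rows with $R_v+S_v=d$. For fixed $u$ and $u'$, the number of pairs $(v,v')$ satisfying that equation is at most $\|\nu\|_2^2$.

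For $v\ne v'$, the equality $R_v+S_v=R_{v'}+S_{v'}$ has probability at most $2/N$. This is clear for $r=5$. For $r=6$ and $T_v\ne T_{v'}$, it has probability $1/N$ over $f_6$. If $T_v=T_{v'}$, it requires $R_v+U_v=R_{v'}+U_{v'}$, which has probability $1/N$ because the later query receives a uniform value of $R$ or of $U$. Thus $\E\|\nu\|_2^2\le3q$, and
\[
\E Q\le C\frac{q^2}N+C\frac{q^3}{N^2}\le C\frac{q^2}N.
\]

For $r=6$, the same bound for $Q'$ follows by interchanging plaintexts and ciphertexts. For $r=5$, a quartet of the reverse table has $S_u=S_v$, $S_{u'}=S_{v'}$, and
\[
T_u+T_v+X_v=T_{u'}+T_{v'}+X_{v'}.
\]
Condition on $f_1$ and on $S_1,\dots,S_q$. The values $T_i$ remain independent and uniform, and $X_i$ is determined by $T_1,\dots,T_{i-1}$. Considering the last of the four rows, we see that the displayed equation has probability $1/N$. By the Cauchy--Schwarz inequality and Lemma \ref{mask},
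\[
\E Q'\le\frac1N\,\E\Bigl(\sum_v\sigma_v\Lambda^{\sigma_v}\Bigr)^2\le C\frac{q^2}N.
\]
This proves the assertions for five and six rounds.

For $r=4$ the transcript is itself a table, and the advantage is again at most $q^2/N^2+\E(1-\rho)_+$. Under the ideal oracle this table has uniformly random distinct inputs and independent uniform outputs. A Feistel round is a permutation, so the table has the same law as the one obtained above for $r=5$ from uniformly random distinct plaintexts. The same estimates therefore apply.
\end{proof}

The matching attacks are known; see \cite{AV} and \cite{P04}. We verify that they have the required advantage over the whole range of $q$.

\begin{thm} \label{lower}
For $2\le q\le N^2$, both $\Adv_5^{\rm cpa}(q)$ and $\Adv_4^{\rm kpa}(q)$ are at least $c\min(1,q^2/N^2)$.
\end{thm}

\begin{proof}
Suppose that $q\le N$. For each of the $m=\binom q2$ pairs of rows we shall give an observable event $\SE_{ij}$. It will have probability $p_1$ for the cipher and $p_0$ for a random permutation, with $p_1-p_0\ge1/(2N^2)$. For the cipher, any two of these events will occur together with probability at most $C/N^4$. By Bonferroni's inequality, the adversary that accepts when some $\SE_{ij}$ occurs has advantage at least
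\[
\frac m{2N^2}-\binom m2\frac C{N^4}.
\]
This is at least $m/(4N^2)$ as long as $m-1\le cN^2$. For larger $q$ the adversary ignores the extra queries, and the theorem follows.

We use one observation twice. Let $W_1,\dots,W_4$ be the values of a random function at four independent uniform points. Then $\PP(W_1=W_2)=2/N-1/N^2$. Given any of the other values, each $W_i$ takes a prescribed value with probability at most $4/N$.

For five rounds, query $(L_i,R)$ with a fixed $R$ and distinct $L_i$. The $X_i=L_i+f_1(R)$ are distinct, so the $Y_i=R+f_2(X_i)$ are independent and uniform. Put $W_i=f_3(Y_i)$, so that $Z_i=X_i+W_i$ and $S_i=Y_i+f_4(Z_i)$. Let $\SE_{ij}$ be the event that $S_i=S_j$ and $T_i+T_j=L_i+L_j$. For the cipher this says that $S_i=S_j$ and $W_i=W_j$. The latter equality forces $Z_i\ne Z_j$, and therefore
\[
p_1=\frac2{N^2}-\frac1{N^3},\qquad p_0=\frac1{N^2-1},\qquad p_1-p_0\ge\frac2{3N^2}.
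\]

For two different pairs $\{i,j\}$ and $\{k,l\}$, the two equations in $W$ have probability at most $16/N^2$. The two equations in $S$ are then independent equations in $f_4$, unless $\{Z_i,Z_j\}=\{Z_k,Z_l\}$. That exception requires four distinct rows and confines $W_i+W_k$ to two values. Together with the equations in $W$ it has probability at most $C/N^3$, and one equation in $S$ supplies a further factor $1/N$.

For four rounds, use the notation of Section \ref{tables} and put $W_i=f_3(Z_i)$. Let $\SE_{ij}$ be the event that $X_i=X_j$ and $R_i+R_j=S_i+S_j$. For the cipher this says that $X_i=X_j$ and $W_i=W_j$. The first equality has probability $1/(N+1)$ and forces $Y_i\ne Y_j$. Hence $p_1$ and $p_0$ are $N/(N+1)$ times their previous values, and $p_1-p_0\ge1/(2N^2)$.

The pairs $(X_i,Y_i)$ form a uniform sample without replacement from $\Gamma^2$, independent of $f_2$ and $f_3$. For two different pairs of rows, the equations in $X$ have probability at most $C/N^2$. If the values of $Y$ involved are distinct, then the values of $Z$ are independent and uniform, and the equations in $W$ have probability at most $16/N^2$. The equations in $X$ together with a coincidence among these values of $Y$ have probability at most $C/N^3$, and in that case $W_i=W_j$ still has probability at most $2/N$. The joint probability is therefore at most $C/N^4$.
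\end{proof}

\end{document}
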